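# Stochastic Omega-Regular Verification of Vector Addition Systems Is Undecidable and Inapproximable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that liveness of probabilistic vector addition systems with states (PVASS) can be neither decided nor approximated. Whether a control state recurs with positive probability is $\Sigma^0_2$-complete, and no algorithm estimates this probability within any fixed error below $1/2$. Matching results hold for reaching a single configuration. This answers three questions that Abdulla, Ben Henda and Mayr left open in 2007. The results hold for a fixed number of counters and a uniform choice among enabled transitions.

The obstacle is that a PVASS can test a counter for zero only with a constant probability of error. We cancel the bias of these errors exactly and bound their accumulated effect with a Streett supermartingale, which may grow while the system computes and shrinks in expectation while it repairs itself. This yields a fault-tolerant simulation of counter machines.

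**Keywords:** Probabilistic model checking · Vector addition systems · ω-regular verification · Martingale theory · Undecidability

## 1 Introduction

Vector addition systems with states, or equivalently Petri nets, are a basic model of concurrency. They have unbounded counters but no zero tests, and this restriction makes many of their verification problems decidable. Choosing among the enabled transitions at random, according to fixed weights, turns such a system into an infinite Markov chain called a PVASS. These chains are the jump chains of stochastic Petri nets with constant rates.

Abdulla, Ben Henda and Mayr showed that much of the decidability survives randomisation [3]. For a set $F$ of control states, one can approximate the probability of reaching $F$. One can also decide whether $F$ is reached, or visited infinitely often, almost surely. They left open:

1. whether one can decide if $F$ is visited infinitely often with probability zero;
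2. whether one can approximate the probability of visiting $F$ infinitely often;
3. whether one can decide almost-sure reachability of downward-closed sets of configurations.

The first question is almost-sure verification of the simplest Streett condition. To our knowledge, all three have remained open.

```
          decrement x
       ┌──────────────►  "nonzero"    always correct
      (q)
       └──────────────►  "zero"       taken with probability 1/2 if x > 0
          do nothing
```
*Fig. 1. A zero test in a PVASS.*

A PVASS can imitate a zero test as in Fig. 1. Simulations in related models repeat such a test until the error probabilities become summable [16]. That is impossible here. By Dickson's lemma, a control state that is reachable at all is reachable within a bounded number of steps, so its probability stays above a constant. An error that can occur cannot be made rare.

We therefore let errors occur forever, and control them with a potential that satisfies the drift condition of the *Streett supermartingales* of Abate, Giacobbe and Roy [1]. Such a certificate decreases in expectation on one set of states and is allowed to increase on another. It proves that the first set recurs only if the second does. Our certificate measures the damage left by wrong tests. It may increase in rounds that compute and decreases in rounds that repair, so about half of all rounds, or more, compute.

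We also store an almost supermartingale in a counter and shut the system down when that counter reaches zero. The system then survives only if a chosen event keeps recurring.

The paper has three parts.

**Theory.** A PVASS can implement, exactly in expectation, any drift that depends on the signs of finitely many signed variables (Section 2).

**Methods.** Such a drift can simulate a counter machine and recover from any finite amount of corruption (Section 3).

**Consequences.** All three questions have a negative answer, and the two decision problems are complete for the second level of the arithmetical hierarchy (Section 4).

Proofs are in Appendix A.

## 2 Streett Supermartingales for Noisy Zero Tests

A PVASS with $d$ counters has finitely many control states and transitions $(q,v,q')$, with $v\in\{-1,0,1\}^d$. Each transition has a positive integer weight. In a configuration $(q,x)$ with $x\in\mathbb N^d$, a transition $(q,v,q')$ is enabled if $x+v\ge0$. The chain picks an enabled transition with probability proportional to its weight and moves to $(q',x+v)$.

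The systems we build have all weights equal to 1 and no deadlocks. We write $\mathsf{GF}\,q$ for the event that $q$ is visited infinitely often.

We recall the following consequence of the Robbins–Siegmund theorem [15].

**Theorem 1 (Streett Supermartingales [1]).** *Let $\{X_t\}$ be adapted to $\{\mathcal F_t\}$, let $A,B$ be measurable sets, and let $V\ge0$ and $\epsilon,M>0$ satisfy, almost surely for all $t$,*
$$E[V(X_{t+1})\mid\mathcal F_t]\le V(X_t)-\epsilon\,\mathbf 1_{A\setminus B}(X_t)+M\,\mathbf 1_B(X_t).$$
*Then almost surely $A$ is visited finitely often or $B$ infinitely often.*

We need this implication with a rate. The *martingale part* of a process $\xi_t$ is $\xi_t-\xi_0-\sum_{i<t}E[\xi_{i+1}-\xi_i\mid\mathcal F_i]$. If $N_t$ is the martingale part of $V(X_t)$, then summing the drift inequality gives
$$\epsilon\sum_{i<t}\mathbf 1_{A\setminus B}(X_i)\le V(X_0)+M\sum_{i<t}\mathbf 1_B(X_i)+N_t.\tag{1}$$

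Fix a *drift* $g\colon\{-1,0,1\}^k\to\mathbb Q^k$, a set $R\subseteq\{-1,0,1\}^k$ of *rewarded* sign patterns, and a positive integer $\Lambda$ such that $\Lambda g$ is integral. Our PVASS has a *fuel* counter $f$ and $2k$ counters $x_i^+,x_i^-$, called *rails*. Put
$$z_i=\frac{x_i^+-x_i^-}{\Lambda},\qquad V=\sum_i\min(x_i^+,x_i^-).$$
A configuration is *clean* if $V=0$ and *dirty* otherwise.

The set $S$ of positive rails determines whether a configuration is clean and, if so, determines $\operatorname{sgn}z$. In the clean case let $\gamma(S)=\Lambda g(\operatorname{sgn}z)$ and $\rho(S)=\mathbf 1_R(\operatorname{sgn}z)$. In the dirty case let both be zero.

Testing every rail as in Fig. 1 reveals a uniformly random subset $O$ of $S$. For a function $\varphi$ on sets of rails, define
$$\hat\varphi(O)=\sum_{T\subseteq O}(-1)^{|O\setminus T|}\,2^{|T|}\,\varphi(T).$$
The sum $\sum_{T\subseteq O\subseteq S}(-1)^{|O\setminus T|}$ over $O$ vanishes unless $T=S$. Hence
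$$E[\hat\varphi(O)]=\varphi(S).\tag{2}$$

**Example 1.** Take one rail $x$ and let $\varphi$ indicate that $x=0$. Then $\hat\varphi(\emptyset)=1$ and $\hat\varphi(\{x\})=-1$. Adding one unit on the answer "zero" and subtracting one on "nonzero" therefore simulates an exact test in expectation. The need to subtract is the reason for using two rails per variable. ∎

Let $J=2+2\max_{i,O}|\hat\gamma_i(O)|$ and $K=1+\max_O|\hat\rho(O)|$. Choose $L$ such that $k\,E[(J+1-B)^+]\le1/2$ for $B\sim\mathrm{Bin}(L,1/2)$. To *attempt* a decrement means to use the gadget of Fig. 1. The system runs in *rounds*, each starting in a control state $q_0$.

1. **Gate.** Attempt to decrement $f$. On success, pass through a control state $q_{\rm act}$ and call the round *active*.
2. **Scan.** Attempt to decrement each rail, and record the set $O$ of successes in the control state.
3. **Update**, in active rounds only. Add 2 to every rail in $O$. Add $2|\hat\gamma_i(O)|$ to $x_i^+$ or $x_i^-$, according to the sign of $\hat\gamma_i(O)$. Add 2 to $f$ with probability $(K+\hat\rho(O))/2K$.
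4. **Cancel.** For each $i$, make $L$ attempts to decrement $x_i^+$ and $x_i^-$ together.

Additions are chains of forced unit increments. The random choice in step 3 uses $2K$ parallel branches.

In the *ideal process*, the gate succeeds with probability $1/2$ whatever the value of $f$, which may become negative. We write $z_t,f_t,V_t$ for the values at the start of round $t$. The process *survives* if $f_t\ge1$ for all $t$. A round is *rewarded* if it starts clean with $\operatorname{sgn}z_t\in R$.

**Theorem 2 (Programmable Drift).** *In the ideal process, conditionally on the history at the start of round $t$:*

*(a) the expectation of $z_{t+1}-z_t$ is $g(\operatorname{sgn}z_t)$ if the round starts clean, and $0$ otherwise;*

*(b) $f$ changes by $\pm1$ with probability $\frac14\pm\frac1{4K}$ if the round is rewarded, and with probability $\frac14$ each if it is not, and otherwise stays put;*

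*(c) $V$ is a Streett supermartingale for $A=$ dirty and $B=$ clean, with $\epsilon=M=1/2$.*

*Start the PVASS in $q_0$ with $f\ge1$. Then $\Pr(\mathsf{GF}\,q_{\rm act})$ is the survival probability of the ideal process. The configuration $(q_0,\mathbf 0)$ is reached with the complementary probability, and it is reachable from every reachable configuration.*

By (b), the fuel is an almost supermartingale whose expectation can increase only in rewarded rounds. It remains to choose $g$ and $R$ so that the supply of rewards depends on a computation.

## 3 Stochastic Simulation of Counter Machines

### 3.1 A Piecewise Affine Program

Let $W_e$ be the $e$-th recursively enumerable set. Fix a deterministic machine $\mathcal M$ with $\kappa$ counters and a finite set $P$ of states, each either *quiet* or *loud*. A step reads which counters are zero and changes the counters by some $v\in\{-1,0,1\}^\kappa$, never decrementing a zero counter.

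Started in state $p_0$ with counters $(e,0,\dots,0)$, the machine runs forever and enumerates $W_e$ in quiet states. After finding a new element it turns loud, at time $T$ say, and stays loud until at least time $100T$. It then resumes. To time this, it keeps a counter that is at least a third of the elapsed time: quiet steps increment it, and a loud stretch multiplies it by 300 using two transfer loops. Thus:

- if $W_e$ is empty, $\mathcal M$ is always quiet;
- if $W_e$ is finite, $\mathcal M$ is eventually always quiet;
- if $W_e$ is infinite, $\mathcal M$ is loud throughout $[T,100T]$ for infinitely many $T$.

A *bank* is a vector of real registers of two kinds.

- The *data* are $y=(r_1,\dots,r_\kappa,w,\tau)$. A counter value $c$ is stored in $r_i$ as $2^{-c}$. The register $\tau$ is a timer, reloaded from $w$.
- The *flags* are $\beta_p$ for $p\in P$, the zero tests $\zeta_1,\dots,\zeta_\kappa$, three timer flags $h^-,h,h^+$, and a latch $\ell$.

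The following program computes a new bank from an old one.

- Always set $w'=w/2$.
- If $h>0$, *restart*: set $p'=p_0$, $r'=(2^{-e},1,\dots,1)$ and $\tau'=w$.
- Otherwise, *step*. Let $p$ be the first state with $\beta_p>0$, or $p_0$ if there is none. Let $(p',v)$ be the move of $\mathcal M$ from $p$ when counter $i$ is read as zero exactly if $\zeta_i>0$. Set $r_i'=2^{-v_i}r_i$ and $\tau'=8\tau$.
- Set $\beta'_{p'}=1$ and every other $\beta'_p$ to $-1$. Set
$$\zeta_i'=4r_i'-3,\qquad h'=16\tau'-3,\qquad (h^\pm)'=h'\pm\tfrac12.\tag{3}$$
- Set $\ell'=1$ if $h^-\le0$ and at least one of $h^+,\ell$ is positive. Otherwise set $\ell'=-1$.

The new bank has the form $A_\sigma y+c_\sigma$, where $\sigma$ is the sign pattern of the old flags and $A_\sigma,c_\sigma$ are rational. A bank is *rewarding* if $h^->0$, $\ell<0$, and $\beta_p>0$ for some quiet $p$. The latch will record a restart that was only partly carried out.

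The initial bank $Y^\circ$ encodes the initial configuration of $\mathcal M$. It has $w=\tau=1$ and $\ell=-1$, with the remaining flags given by (3).

**Example 2.** Consider the exact orbit of $Y^\circ$. At index $n$ we have $w=2^{-n}$, and all data are powers of two in $[2^{-e-n},1]$. All flags have absolute value at least $1/2$. The three timer flags are positive exactly when $\tau\ge1/4$, so the latch stays at $-1$.

A restart at index $m$ is followed by one at index $m+1+i$, where $i=\max(0,\lceil(m-2)/3\rceil)\le m/3$. That bank is rewarding exactly if $\mathcal M$ is quiet at time $i$. The restarts occur at indices $0,1,2,3,5,7,10,14,\dots$ ∎

### 3.2 A Drift That Runs the Program

The variables $z$ consist of a *clock* $(a,b)$ and four banks indexed by $j\in\mathbb Z_4$. Define rotated coordinates by $(a_0,b_0)=(a,b)$ and $(a_{j+1},b_{j+1})=(b_j,-a_j)$. *Quadrant* $j$ is the set $\{a_j>0,\ b_j\ge0\}$, and we add the origin to quadrant 0.

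In quadrant $j$, let $y$ be the data and $\sigma$ the flag signs of bank $j$. The drift is given by Table 1.

| Variables | Drift in quadrant $j$ |
|---|---|
| $(a_j,b_j)$ | $(-1,\,64)$ |
| data $y$ of bank $j$ | $-2\operatorname{sgn}y$ |
| flags of bank $j$, and all of bank $j+3$ | $0$ |
| bank $j+1$ | $64\,(2A_\sigma\operatorname{sgn}y+c_\sigma)$ |
| each register $x$ of bank $j+2$ | $-G\operatorname{sgn}x$ |

*Table 1. The drift $g$. The constant $G\ge64$ bounds the absolute values of all entries in the other rows.*

The clock spirals outwards, and each quadrant lasts about 64 times as long as the previous one. Meanwhile bank $j$ is read, bank $j+1$ is written, and bank $j+2$ is erased.

A sign pattern belongs to $R$ if it lies in quadrant $j$ and bank $j$ is rewarding. Let $z^\circ$ have clock $(1,0)$, bank 0 equal to $Y^\circ$, and all other banks zero. Choose $\Lambda$ so that $\Lambda z^\circ$ is also integral. We start the ideal process clean, with $z_0=uz^\circ$ and $f_0=u$ for a positive integer $u$.

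For $\nu\ge64$, let $\Omega_\nu$ be the event that the martingale parts of $f$, $V$, $|a|+|b|$ and all coordinates of $z$ have absolute value at most $(t+\nu)^{2/3}$ at every time $t$.

**Lemma 1 (Noise).** *As $\nu\to\infty$, $\Pr(\Omega_\nu)\to1$ at a rate that is computable from $e$ and independent of $u$. On $\Omega_\nu$ there are infinitely many clean rounds $0=t_0<t_1<\cdots$. Writing $z(s)=z_{t_s}$, we have*
$$t_s+\nu\le4(s+\nu),\tag{4}$$
$$\Big\|z(s)-z(0)-\sum_{i<s}g(\operatorname{sgn}z(i))\Big\|_\infty\le3(s+\nu)^{2/3},\tag{5}$$
$$|a(s)|+|b(s)|\ge63s-3(s+\nu)^{2/3}.\tag{6}$$

The analysis on $\Omega_\nu$ is now deterministic. A pair $(s,j)$ is a *checkpoint* of *amplitude* $\alpha=a_j(s)$ if

- $s+\nu\le\alpha$;
- $|b_j(s)|\le26\alpha^{2/3}$;
- every register has absolute value at most $G\alpha/4$ at time $s$.

Call a flag *firm* if its absolute value is at least $1/8$. Call a bank *nearly rewarding* if $h^->-1/8$, $\ell<1/8$, and $\beta_p>-1/8$ for some quiet $p$.

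**Theorem 3 (Simulation).** *There are constants $U,C$, computable from $e$, such that the following holds on $\Omega_\nu$. Checkpoints of arbitrarily large amplitude exist. Every checkpoint $(s_0,j_0)$ of amplitude $u_0\ge U$ extends to a sequence of checkpoints $(s_n,j_0+n)$, whose amplitudes $u_n$ satisfy*
$$32\le u_{n+1}/u_n\le128,\qquad s_{n+1}-s_n\ge u_n/2.$$
*Call $[s_n,s_{n+1})$ phase $n$. Let $Y_n$ be bank $j_0+n$ at time $s_n$, divided by $u_n$, and let $\delta_n=Cu_0^{-1/3}3^{-n}$. The following hold for $n\ge1$, and also for $n=0$ if bank $j_0+1$ is zero at time $s_0$.*

*(a) Let $\psi$ be a register, or a timer flag minus $16\tau$. Suppose the program assigns to $\psi$ the same affine function $\varphi$ of the data under all sign patterns that agree with $Y_n$ on its firm flags. Suppose also that the data occurring in $\varphi$ have absolute value at most $3/2$ in $Y_n$. Then $|\psi(Y_{n+1})-\varphi(Y_n)|\le\delta_n$.*

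*(b) The register $w$ of $Y_{n+1}$ has absolute value at most $1+\delta_n$.*

*(c) If $Y_n$ is rewarding and all its flags are firm, then phase $n$ contains at least $u_n/2$ rewarded rounds.*

*(d) If phase $n+1$ contains a rewarded round, then $Y_n$ or $Y_{n+1}$ is nearly rewarding.*

## 4 Undecidability and Inapproximability

A large initial amplitude makes the simulation faithful from the start. Rewards then arrive before the noise can exhaust the fuel.

**Lemma 2 (Survival).** *Suppose $\mathcal M$ is eventually always quiet on input $e$, and let $\nu\ge64$. For all sufficiently large $u$, the ideal process survives on $\Omega_\nu$. From $e$ and $\nu$ one can compute a bound on $u$ that suffices whenever $\mathcal M$ is always quiet.*

An almost-sure statement must also cover runs in which early noise has corrupted every register. The timer and the latch ensure that all late rewards come from faithful computations.

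**Lemma 3 (Extinction).** *Suppose $\mathcal M$ is loud throughout $[T,100T]$ for infinitely many $T$. Then for every $u$ the ideal process survives with probability zero.*

**Theorem 4 (Main Theorem).** *There is a number $d$ with the following property. From $e\in\mathbb N$ and a rational $\varepsilon\in(0,1)$ one can compute a PVASS with $d$ counters and unit weights, an initial configuration, and a control state $q_{\rm act}$ such that*
$$\Pr(\mathsf{GF}\,q_{\rm act})\ \begin{cases}=0&\text{if }W_e\text{ is infinite},\\ >0&\text{if }W_e\text{ is finite},\\ \ge1-\varepsilon&\text{if }W_e\text{ is empty}.\end{cases}$$
*Moreover, a designated configuration $(q_0,\mathbf 0)$ is reachable from every reachable configuration, and it is reached with probability $1-\Pr(\mathsf{GF}\,q_{\rm act})$.*

Following [3], a chain is *decisive* for a target if it almost surely reaches either the target or a configuration from which the target is unreachable.

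**Corollary 1 (Verification).** *The following hold for PVASS, already with $d$ counters and unit weights.*

1. *Deciding whether a control state is visited infinitely often with probability zero is $\Pi^0_2$-complete.*
2. *For no $\theta<1/2$ is there an algorithm that approximates, within $\theta$, the probability of visiting a control state infinitely often. The same holds for the probability of reaching a given configuration.*
3. *Deciding almost-sure reachability of a configuration $(q,\mathbf 0)$, which forms a downward-closed set, is $\Pi^0_2$-complete. Decisiveness for such a configuration is $\Pi^0_2$-hard.*

Items 1–3 answer the three questions of Section 1. By item 1, the true instances of the Streett pair $(\{q\},\emptyset)$ are not recursively enumerable. Hence no proof system with finite, effectively checkable certificates is both sound and complete for almost-sure ω-regular properties of PVASS. Encoding control states as places transfers all these results to stochastic Petri nets whose rates are all 1.

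## 5 Related Work

The closest work is [3], which introduced decisiveness and posed the problems. It also proves that almost-sure reachability of general upward-closed sets is undecidable. There the target set detects wrong zero tests, whereas our liveness property observes only the control state. Brázdil et al. analyse zero-reachability when at most one counter may hit zero without stopping the run [7]. They also study long-run averages with few counters, and exhibit oscillating behaviour with three [8]. Approximation of reachability probabilities without decisiveness is the subject of recent work [11].

Other undecidability results rely on features that PVASS lack. Gamarnik's constrained random walks have exact zero tests [13], and the systems of [4] have a controller. Finkel, Haddad and Ye prove that decisiveness is undecidable for Petri nets whose weights are polynomials in the marking [12]. Mass-action networks compute with small error because their rates also grow with the marking [16]. Cook et al. show that this universality fails, for answers delivered in finite time, when the probabilities are fixed [10]. Theorem 4 shows that it returns when the answer is read from survival. The resulting degree, $\Pi^0_2$, is that of almost-sure termination for arbitrary probabilistic programs [14].

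Streett supermartingales are due to [1], and complete certificates for countable Markov chains are given in [2]. Corollary 1 is consistent with that completeness, which asserts that suitable functions exist and does not make them effectively checkable.

Several ingredients of the construction are known:

- Equation (2) is Möbius inversion, used as in randomised response [18].
- Signed quantities on two rails are standard in chemical computation [9].
- Simulation of machines by piecewise constant derivatives goes back to [5].
- Restarting a simulation with growing time bounds is used in [6].

The new step is to run such a simulation under errors of constant probability, with a Streett supermartingale guaranteeing the rate of progress.

## 6 Conclusion

Liveness verification for PVASS is undecidable and inapproximable, although their zero tests cannot be made reliable. The proof removes the bias of the tests and uses a Streett supermartingale to bound the time spent on repair.

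The number of counters is fixed but large, and we have not tried to minimise it. We also do not settle another question from [3]: whether the probability of reaching a control state can be compared exactly with a rational threshold.

## A Detailed Proofs

### A.1 Proof of Theorem 2

In the ideal process, a round is active with probability $1/2$. Independently, $O$ is a uniformly random subset of $S$.

(a) The scan removes one token from each rail in $O$, and with probability $1/2$ the update returns two. These changes cancel in expectation. Step 4 does not change $z$. The remaining expected change of $\Lambda z$ is $\frac12E[2\hat\gamma(O)]$, which equals $\gamma(S)$ by (2).

(b) The fuel changes only in active rounds. By (2), it rises by one with probability $\frac12\cdot\frac{K+\rho(S)}{2K}$ and falls by one with probability $\frac12\cdot\frac{K-\rho(S)}{2K}$.

(c) Let $m_i=\min(x_i^+,x_i^-)$ at the start of the round. The scan does not increase this minimum, and the update increases it by at most $J$. Step 4 subtracts an independent $B_i\sim\mathrm{Bin}(L,1/2)$, stopping at zero. The new minimum is therefore at most
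$$(m_i+J-B_i)^+\le(m_i-1)^++(J+1-B_i)^+.$$
The sum of the first terms is at most $V-1$ in a dirty configuration, and is $0$ in a clean one. The sum of the second terms has expectation at most $1/2$. This proves (c).

The PVASS and the ideal process have the same law until a round starts with $f=0$. On survival, infinitely many rounds are active almost surely, and $(q_0,\mathbf 0)$ is never reached. Once a round starts with $f=0$, no further round is active, and the scans almost surely empty all rails.

Finally, $K>|\hat\rho(O)|$ for every $O$. So every round that starts with $f\ge1$ can lower the fuel, and $(q_0,\mathbf 0)$ is always reachable. ∎

### A.2 Proof of Lemma 1

The $k+3$ martingales have increments bounded by a constant $\Gamma$ computable from $e$. By the Azuma–Hoeffding inequality,
$$1-\Pr(\Omega_\nu)\le2(k+3)\sum_{t\ge1}\exp\!\Big(-\frac{(t+\nu)^{1/3}}{2\Gamma^2}\Big),$$
which tends to zero at a computable rate.

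Work on $\Omega_\nu$, and let $c_t$ count the clean rounds before $t$. Theorem 2(c), inequality (1) and $V_0=0$ give
$$\tfrac12(t-c_t)\le\tfrac12c_t+(t+\nu)^{2/3}.$$
Since $\nu\ge64$, the last term is at most $(t+\nu)/4$. Hence $c_t\ge(t-\nu)/4$, so there are infinitely many clean rounds. Taking $t=t_s$ gives (4). Inequality (5) then follows from Theorem 2(a) and $4^{2/3}<3$.

For every $j$ we have $|a|+|b|\ge a_j+b_j$, with equality in quadrant $j$. The conditional drift of $|a|+|b|$ is therefore at least $63$ in clean rounds and at least $0$ in dirty rounds. This gives (6). ∎

### A.3 Proof of Theorem 3

Let $(s_n,j)$ be a checkpoint of amplitude $u_n$, and put $E=13u_n^{2/3}$. All constants hidden in $O(\cdot)$ are computable from $e$. We take $U$ so large that each $O(E)$ term below is less than $u_n/8$ in absolute value.

By (5), on any subinterval of $[0,s_n+2u_n]$, the increment of each coordinate differs from its total drift by at most $6(3u_n)^{2/3}\le E$.

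**Step 1: the clock.** Let $s_{n+1}$ be the first time after $s_n$ at which $a_j\le0$. Before that time the quadrant is $j$ or $j-1$. There $(a_j,b_j)$ has drift $(-1,64)$ or $(64,1)$, respectively.

For $m\le\min(s_{n+1}-s_n,\,2u_n)$ we thus have $b_j(s_n+m)\ge m-3E$. So the quadrant is $j$ from time $s_n+3E$ onwards within this range, and
$$a_j(s_n+m)=u_n-m+O(E),\qquad b_j(s_n+m)=64m+O(E).$$
The first equation forces $s_{n+1}<s_n+2u_n$. Since $a_j$ is positive one step before $s_{n+1}$, we have $-1-E\le a_j(s_{n+1})\le0$. Consequently
$$s_{n+1}-s_n=u_n+O(E),\qquad u_{n+1}=b_j(s_{n+1})=64u_n+O(E),\qquad |b_{j+1}(s_{n+1})|\le2E.$$

Also $s_{n+1}+\nu\le3u_n\le u_{n+1}$. Every register is bounded by $Gu_n/4+2Gu_n+E\le Gu_{n+1}/4$. Hence $(s_{n+1},j+1)$ is a checkpoint, and the stated bounds on amplitudes and durations hold. During the first $3E$ steps of the phase, each register changes by $O(E)$.

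**Step 2: draining.** Suppose a coordinate $x$ has drift $-v\operatorname{sgn}x$ on a subinterval $[s',s'')$ of the phase. Then
$$|x(s'')|\le\max\big(|x(s')|-v(s''-s'),\ v\big)+E.$$
To see this, assume by symmetry that $x(s'')>0$. If $x$ is positive throughout, the first term applies. Otherwise, start from the last time at which $x\le0$. The drift is at most $v$ at that time and negative afterwards.

Taking $v=G$ shows that bank $j+2$ is $O(E)$ at time $s_{n+1}$. Taking $v=2$ shows the same for each datum of bank $j$ that starts with absolute value at most $3u_n/2$.

**Step 3: writing.** Bank $j+1$ is $O(E)$ at time $s_n$. This follows from Step 2 applied to the previous phase, or from the assumption when $n=0$.

The flags of bank $j$ have zero drift in quadrant $j$, so they move by $O(E)$ during the phase. Flags that are firm in $Y_n$ therefore keep their signs.

Under the hypotheses of (a), write $\varphi(y)=\varphi_0+\sum_i\varphi_iy_i$. In quadrant $j$, the drift of $\psi$ in bank $j+1$ is $64(\varphi_0+2\sum_i\varphi_i\operatorname{sgn}y_i)$. For each datum occurring in $\varphi$, Table 1 and Step 2 give
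$$\sum_{s_n\le s<s_{n+1}}2\operatorname{sgn}y_i(s)=y_i(s_n)-y_i(s_{n+1})+O(E)=y_i(s_n)+O(E).$$
Thus $\psi$ ends the phase at $64u_n\varphi(Y_n)+O(E)$. Dividing by $u_{n+1}$ leaves an error of $O(u_n^{-1/3})$. Since $u_n\ge32^nu_0$ and $32^{1/3}>3$, this error is at most $\delta_n$ for a suitable $C$. This proves (a).

In quadrant $j$, the drift of $w$ in bank $j+1$ has absolute value at most 64. This proves (b).

**Step 4: rewards.** Under the hypothesis of (c), bank $j$ is rewarding throughout the phase. The quadrant is $j$ for $u_n-O(E)\ge u_n/2$ clean rounds, and each of these is rewarded.

In phase $n+1$ the quadrant is $j$ or $j+1$. A reward therefore requires bank $j$ or bank $j+1$ to be rewarding at that moment. The flags of bank $j$ have zero drift in both quadrants, so they have moved by $O(u_n^{2/3})$ since $s_n$. The flags of bank $j+1$ have moved by $O(u_{n+1}^{2/3})$ since $s_{n+1}$. After normalisation both changes are less than $1/8$, which proves (d).

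**Step 5: existence of checkpoints.** Take a large time $s'$. By (6) the clock is not at the origin. Say it lies in quadrant $j$.

While $a_j>0$, the drift of $b_j$ is at least 1. If $a_j$ stayed positive forever, then by (5) the quadrant would eventually always be $j$, where $a_j$ has drift $-1$. This contradicts (5). So there is a first time $s>s'$ with $a_j(s)\le0$, and (5) gives
$$|a_j(s)|\le1+6(s+\nu)^{2/3},\qquad b_j(s)\ge-6(s+\nu)^{2/3}.$$
For large $s'$, inequality (6) now forces $b_j(s)\ge59s$. Every register is bounded by $\|z(0)\|_\infty+Gs+3(s+\nu)^{2/3}$, which is at most $59Gs/4$ for large $s'$. Hence $(s,j+1)$ is a checkpoint of amplitude $b_j(s)\ge59s'$. ∎

### A.4 Proof of Lemma 2

We first record an error estimate, which Section A.5 also uses. Take $u_0$ so large that
$$\eta:=\sum_{n\ge0}2^{e+n+1}\delta_n=6\cdot2^e\,Cu_0^{-1/3}\le\frac1{100}.\tag{7}$$

The program sets each datum to a constant or to a positive multiple of one old datum. Suppose the flags that determine this assignment are firm in $Y_n$ and have the same signs as in an exact execution. Suppose also that the exact new value lies in $[2^{-e-n-1},1]$. By Theorem 3(a), the relative error then grows by at most $2^{e+n+1}\delta_n$.

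Accumulated relative errors are therefore at most $\eta$, and these data stay below $3/2$. A flag that is constant, or is computed from these data by (3), is within $16\eta+\delta_n<1/4$ of its exact value. If the exact value has absolute value at least $1/2$, the flag is firm with the correct sign, and the argument can be repeated. We call this induction *tracking*.

Now let $u\ge\max(\nu,U)$ be such that (7) holds with $u_0=u$. Then $(0,0)$ is a checkpoint of amplitude $u$, bank 1 is zero, and $Y_0=Y^\circ$. By tracking and Example 2, all flags of every $Y_n$ are firm and have the signs of the exact orbit.

Since $\mathcal M$ is eventually always quiet, there is a restart index $m^*$ from which every restarting bank is rewarding. If $\mathcal M$ is always quiet, we may take $m^*=0$.

Consider a round $t$ with $t_{s_n}\le t<t_{s_{n+1}}$. By (4), we have $t+\nu\le4u_{n+1}$. If $r$ rounds before $t$ were rewarded, Theorem 2(b) gives
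$$f_t\ge u+\frac r{2K}-(4u_{n+1})^{2/3}.$$

If $n\le m^*$, the subtracted term is at most $(4\cdot128^{m^*+1}u)^{2/3}$. This is at most $u-1$ for large $u$.

If $n>m^*$, let $m\ge m^*$ be the last restart index below $n$. Then $r\ge u_m/2$ by Theorem 3(c), and $n\le4m/3+1$ by Example 2. Since $128^{m/3}=(32^m)^{7/15}\le u_m^{7/15}$, we obtain
$$(4u_{n+1})^{2/3}\le\big(4\cdot128^{m/3+2}u_m\big)^{2/3}\le2^{11}u_m^{44/45}.$$
For large $u$ this is at most $u_m/4K$, because $u_m\ge u$.

In both cases $f_t\ge1$. For $m^*=0$, every lower bound imposed on $u$ is computable from $e$ and $\nu$. ∎

### A.5 Proof of Lemma 3

Almost surely some $\Omega_\nu$ occurs. Fix such a run, and a checkpoint of amplitude $u_0\ge U$ that satisfies (7). A subscript $n$ on a register denotes its value in $Y_n$.

Two parts of the program do not depend on any flag. First, for $n\ge2$, Theorem 3(a) shows that each timer flag of $Y_n$ is within $1/100$ of its expression (3) in $\tau_n$. Second, Theorem 3(b) gives $|w_n|\le1.01$ for $n\ge2$. Then (a) gives $|w_{n+1}|\le|w_n|/2+\delta_n$, and hence $|w_n|\le5\cdot2^{-n}$.

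**Step 1: a nearly rewarding bank follows a complete restart.** Every nearly rewarding $Y_n$ with $n\ge2$ has $h_n\ge1/4$ and $\tau_n\ge1/8$. Let $n$ be such an index, other than the first. Then there is a last index $m$ with $2\le m<n$ and $h_m>-1/8$. For $m<l<n$, both $h_l$ and $h_l^-$ are firm and negative.

Suppose $h_m<1/8$. Then $h_m^-$ is firm and negative, and $h_m^+$ is firm and positive. So $\ell_{m+1}\ge1-\delta_m$. Since $h^-$ stays firm and negative, the latch remains set, and $\ell_n\ge1-\delta_{n-1}$. This contradicts $\ell_n<1/8$.

Hence $h_m\ge1/8$, so the flag $h$ is firm and positive in $Y_m$.

**Step 2: the computation after that restart is faithful.** The updates of $r$, $\beta$ and $\zeta$ depend only on $r$ and on the signs of $h$, $\beta$ and $\zeta$. They are a restart in phase $m$ and steps in phases $m+1,\dots,n-1$. Tracking therefore applies to these registers.

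It shows that the flags $\beta$ of $Y_n$ encode the state of $\mathcal M$ at time $i=n-m-1$. Since $Y_n$ is nearly rewarding, this state is quiet.

**Step 3: that computation is long.** We have $|\tau_{m+1}|\le|w_m|+\delta_m$. For $m<l<n$, we have $|\tau_{l+1}|\le8|\tau_l|+\delta_l$ as long as $|\tau_l|\le3/2$. Thus
$$|\tau_{m+1+i'}|\le6\cdot2^{-m}8^{i'}$$
up to and including the first index at which $|\tau|\ge1/8$. That index is at most $n$. Hence $8^i\ge2^m/48$, so $m\le3i+6$ and $i\ge(n-7)/4$.

Combining Steps 1–3 with Theorem 3(d), the following holds for all large $n$: if phase $n$ contains a rewarded round, then $\mathcal M$ is quiet at some time in $[n/5,n]$.

**Step 4: the fuel runs out.** Let $\mathcal T$ be the infinite set of $T$ such that $\mathcal M$ is loud throughout $[T,100T]$. For all large $T\in\mathcal T$, no phase with index in $[5T,100T]$ contains a rewarded round. For large $n$, Theorem 3 and (4) give
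$$2^{4n}\le u_{n-1}/2\le t_{s_n}\le4u_n\le2^{8n}.$$
So almost surely, for all large $T\in\mathcal T$, no round in the deterministic window $I_T=[2^{40T},2^{120T}]$ is rewarded. In particular, the probability that $I_T$ contains a rewarded round tends to zero along $\mathcal T$.

At the start of $I_T$ the fuel is at most $u+2^{40T}$. By Theorem 2(b), until the next rewarded round it is a lazy symmetric simple random walk. By the reflection principle, such a walk started at $x$ stays positive for $N$ steps with probability $O(x/\sqrt N)$. Therefore
$$\Pr(\text{survival})\le\Pr(I_T\text{ contains a rewarded round})+O\!\Big(\frac{u+2^{40T}}{2^{60T}}\Big).$$
The right-hand side tends to zero along $\mathcal T$. ∎

### A.6 Proof of Theorem 4

Apply the construction of Section 2 to the drift and the rewards of Section 3. The number $k$ depends only on the fixed machine $\mathcal M$, so $d=2k+1$ is independent of $e$ and $\varepsilon$.

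Using Lemma 1, compute $\nu$ with $\Pr(\Omega_\nu)\ge1-\varepsilon$. Let $u^*$ be the computable bound of Lemma 2. Prefix the system with a loader that starts from zero counters. It adds $u^*$ copies of the clean counter vector representing $z=z^\circ$ and $f=1$. It then repeatedly chooses, with equal probability, between adding one more copy and entering $q_0$. Thus $u\ge u^*$ always holds, and every such $u$ has positive probability.

- If $W_e$ is infinite, Lemma 3 gives survival probability zero for every $u$.
- If $W_e$ is finite, Lemma 2 gives survival probability at least $1-\varepsilon$ for all large $u$.
- If $W_e$ is empty, the same bound holds for every $u\ge u^*$.

Theorem 2 translates these statements into the claims about $q_{\rm act}$ and $(q_0,\mathbf 0)$. ∎

### A.7 Proof of Corollary 1

The set $\{e: W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete [17]. Theorem 4 therefore gives hardness in items 1 and 3. Because $(q_0,\mathbf 0)$ is always reachable, the chain is decisive for it exactly when it is reached almost surely.

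For membership, let $p_t$ be the probability of reaching a decidable set within $t$ steps. This is a computable rational. The set is reached almost surely exactly if $\forall m\,\exists t\colon p_t>1-1/m$, which is a $\Pi^0_2$ statement. This settles item 3.

For item 1 we follow [3]. The set $Z$ of configurations that can reach the control state $q$ is upward closed and decidable. By Dickson's lemma, from every configuration in $Z$, the state $q$ is reached within a bounded number of steps with probability bounded away from zero. So, almost surely, $\mathsf{GF}\,q$ fails exactly when the run reaches the complement of $Z$. Hence $\Pr(\mathsf{GF}\,q)=0$ is also a $\Pi^0_2$ statement.

For item 2, choose $\varepsilon<1-2\theta$. From a Turing machine, compute an index $e$ such that $W_e=\mathbb N$ if the machine halts and $W_e=\emptyset$ otherwise. Then $\Pr(\mathsf{GF}\,q_{\rm act})$ is $0$ in the first case and at least $1-\varepsilon$ in the second. An approximation within $\theta$ of this probability, or of the complementary probability of reaching $(q_0,\mathbf 0)$, would decide the halting problem. ∎
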